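\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lab}[1]{\medskip\noindent{\bf #1:}}

\title{Necessary and Sufficient Conditions for the Comparison of\\ Unbounded Viscosity Solutions in Hybrid Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quasivariational inequality of a discounted hybrid control problem with autonomous and controlled jumps. The dynamics are only locally Lipschitz, the costs are nonnegative with arbitrary growth, jumps may be free, and the jump sets need not be smooth or bounded. We replace the usual transversality assumptions by two reachability conditions, which are necessary if comparison is to hold for all costs. Under them we give a necessary and sufficient condition for the comparison principle in a prescribed weighted class. For radial weights we obtain the optimal uniqueness classes through an explicit integral test. These results contain the infinite horizon comparison theorem of Barles, Dharmatti and Ramaswamy. The finite horizon problem is also treated.
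\end{abstract}

\noindent{\bf Key words.} Hybrid control, quasivariational inequality, viscosity solution, optimality principle, uniqueness class

\noindent{\bf AMS subject classifications.} 34H05, 49L20, 49L25

\section{Introduction}

A hybrid control system couples a controlled differential equation with discrete transitions, such as the gear changes of a vehicle. In the model of Branicky, Borkar and Mitter \cite{BBM}, the state must jump when it reaches a set $A$ and may jump while it lies in a set $C$. It lands in a set $D$, possibly in another Euclidean space. Dynamic programming leads to a quasivariational inequality (QVI), and one asks whether this QVI determines the value function.

Dharmatti and Ramaswamy \cite{DR} proved that it does for bounded costs. Barles, Dharmatti and Ramaswamy \cite[Theorem 4.1]{BDR} then compared unbounded sub- and supersolutions which are bounded below and are $o(e^{\eta|x|})$ for some $\eta<\la/F$. Here $\la$ is the discount factor and $F$ bounds the vector field. They assume that
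\begin{itemize}
\item the vector field is bounded and globally Lipschitz, and $D$ is bounded;
\item the costs grow polynomially, and the jump costs have a positive lower bound;
\item $\partial A$ and $\partial C$ are $C^2$, and every control is uniformly transversal to them;
\item $A$ is at positive distance from $C$ and from $D$.
\end{itemize}
This is the most general comparison theorem for the model that we know of. Later work on approximation \cite{FS} and on problems with a target \cite{HOH} keeps assumptions of the same kind.

We remove all four groups of assumptions and determine what is needed in their place.
\begin{enumerate}
\item {\em Geometry.} Transversality is replaced by two reachability conditions, (G1) and (G2), which involve no smoothness. They are necessary and sufficient for comparison to hold for all bounded costs with jump costs at least $1$ (Theorem \ref{geom}).
\item {\em A criterion for each system.} Under (G1) and (G2), our main result (Theorem \ref{main}) characterizes the weights $W_1,W_2$ for which every subsolution $u_1\le cW_1$ lies below every supersolution $u_2\ge -cW_2$. For constant weights, comparison holds if and only if no trajectory of finite cost blows up or makes infinitely many jumps in finite time. This condition also suffices for subsolutions growing like $K\log K$, where $K$ is the least running cost at the point, whatever the dynamics and the discount factor.
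\item {\em Growth.} Given an upper bound on the outward speed and a lower bound on the running cost, an integral test describes all the radial uniqueness classes (Theorem \ref{growth}). In the setting of \cite{BDR}, the condition on $\eta$ can be replaced by
\begin{equation}\label{crit}
\liminf_{r\to\infty}\ e^{-\la r/F}\sup_{|x|\le r}(u_1-u_2)^+=0,
\end{equation}
and finiteness of this lower limit is not enough.
\end{enumerate}

The proof in \cite{BDR} uses a change of unknown and the positive lower bound on the jump costs. We use instead optimality principles for semicontinuous sub- and supersolutions. For equations without jumps this method goes back to Lions and Souganidis \cite{LS} and Soravia \cite{So}. Garavello and Soravia \cite{GS} derived from it necessary and sufficient conditions for uniqueness in boundary value problems, and Motta and Sartori \cite{MS} used it for undiscounted infinite horizon problems. The role of relaxed trajectories near an exit boundary was identified by Barles and Perthame \cite{BP}. For comparison without growth conditions from above, for other classes of Hamiltonians and without jumps, see \cite{Al,Is}. Our conditions at infinity are relatives of the terminal conditions of dynamic programming, whose necessity is studied in \cite{WS}. The integral test plays the part of T\"acklind's test \cite{Ta} for the heat equation. The method relies on the control structure, and we do not treat games.

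Section 2 describes the model and the QVI. Section 3 proves the optimality principles and the lower semicontinuity of the value function. Sections 4 and 5 deal with the infinite and the finite horizon problems.

\section{Preliminaries}

Let $\X$ be the disjoint union of finitely or countably many spaces $\R^{d_i}$, $d_i\ge1$, each of which is open in $\X$. Interiors, closures and boundaries are taken in $\X$, and $|x|$ is the Euclidean norm of $x$ in its own component. A set is {\em bounded} if $|x|$ is bounded on it; such a set need not be relatively compact. We fix $\la>0$. The following are the {\em standing assumptions}.

\lab{(A1)} $\Om\subset\X$ is closed, $A$ and $C$ are disjoint closed subsets of $\Om$, $\partial\Om\subset A$, and $D$ is a nonempty subset of $\Om$.

\lab{(A2)} $U$ and $\mathcal V$ are compact metric spaces. The vector field $f$ is continuous on $\X\times U$ and locally Lipschitz in $x$, uniformly in $a\in U$. The map $g:A\times\mathcal V\to D$ is continuous.

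\lab{(C1)} The costs $K$, $C_a$ and $C_c$, defined on $\X\times U$, $A\times\mathcal V$ and $C\times D$, are continuous and nonnegative.

\lab{(C2)} For each $n$, the functions $\min\{C_c(\cdot,x'),n\}$, $x'\in D$, are equicontinuous at each point of $C$.

\medskip
Assumption (C2) is automatic when $D$ is compact. We set $O=\Om\setminus A$. This set is open, $C\subset O$ and $\partial O\subset A$. The values of $f$ and $K$ outside $\Om$ are only a convenience; the data of \cite{BDR} can be extended by the theorems of McShane and Tietze.

A {\em relaxed control} $\alpha$ is a measurable function of time whose values are probability measures on $U$, and $f(x,\alpha)$, $K(x,\alpha)$ denote averages. An {\em arc} is a solution of $\dot X=f(X,\alpha)$, together with its control, on an interval of positive length. We use three classical facts \cite{Wa}. On a compact interval the relaxed controls form a compact metrizable space for the weak$^*$ topology. The piecewise constant ordinary controls are dense in it. Arcs and their running costs depend continuously on the control, uniformly in time.

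Our conditions on the jump sets are the following.

\lab{(G1)} No arc starting on $\partial O$ is contained in $\overline O$.

\lab{(G2)} Each point of $\partial C$ can be joined to $\Int C$ by arcs of arbitrarily short duration.

\medskip
Transversality says that all the vectors $f(x,a)$ point strictly out of $O$ on $\partial O$ and strictly into $C$ on $\partial C$. It implies (G1) and (G2), as one sees by differentiating the signed distance along an arc. But (G1) allows tangency, as for $O=\{x_2>x_1^3\}$ and $f=(1,0)$. If $f(x,a)=a$, $|a|\le1$, near $C$, then transversality fails at every point of $\partial C$, while (G2) only asks that $C$ be the closure of its interior.

A {\em jump} leads either from $x\in A$ to $g(x,v)$ at cost $C_a(x,v)$, or from $x\in C$ to some $x'\in D$ at cost $C_c(x,x')$. It takes no time. A {\em path} $\pi$ is a finite, possibly empty, succession of jumps and of arcs on compact intervals, each arc lying in $O$ except possibly for its final point. Several jumps may occur at the same time. A path starts at time $0$, and we write $t_\pi$ for its final time and $x_\pi$ for its final point. If its jumps occur at times $t_j$ with costs $c_j$, its cost is
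\[
J(\pi)=\int_0^{t_\pi}e^{-\la s}K(X(s),\alpha(s))\,ds+\sum_j e^{-\la t_j}c_j .
\]
A {\em trajectory} $\gamma$ is such a succession continued as far as possible. Either it has infinitely many jumps, or it ends with an arc in $O$ defined on some $[t,\zeta)$, where $\zeta=\infty$ or $|X(s)|\to\infty$ as $s\to\zeta$. There is a trajectory from every point. We write $\pi\prec\gamma$ if the path $\pi$ is an initial part of $\gamma$. The cost and the {\em lifetime} of $\gamma$, and the value function, are
\[
J(\gamma)=\sup_{\pi\prec\gamma}J(\pi),\qquad
\zeta(\gamma)=\sup_{\pi\prec\gamma}t_\pi,\qquad
V(x)=\inf_{\gamma\text{ from }x}J(\gamma)\in[0,\infty].
\]
We denote by $V^o\ge V$ the same infimum taken with ordinary controls only.

The quasivariational inequality is
\[
\tag{QVI}
\begin{cases}
u-Mu=0&\text{in }A,\\
\max\{u-Nu,\ \la u+H(x,Du)\}=0&\text{in }C,\\
\la u+H(x,Du)=0&\text{in }O\setminus C,
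\end{cases}
\]
where $H(x,p)=\max_{a\in U}\{-f(x,a)\cdot p-K(x,a)\}$ and
\[
Mu(x)=\inf_{v\in\mathcal V}\{u(g(x,v))+C_a(x,v)\},\qquad
Nu(x)=\inf_{x'\in D}\{u(x')+C_c(x,x')\}.
\]
Differential inequalities are understood in the viscosity sense, with $C^1$ test functions and local extrema relative to $\Om$. On the interfaces the conditions are relaxed in the usual way.

\begin{definition}\label{def}
An upper semicontinuous (u.s.c.) function $u:\Om\to\R$ is a {\em subsolution} if $u\le Nu$ in $\Int C$ and at each $x\in\Om$ one of the following holds:
\[
x\in A\text{ and }u\le Mu;\qquad x\in\overline O\text{ and }\la u+H(x,Du)\le0 .
\]
A lower semicontinuous (l.s.c.) function $u:\Om\to\R\cup\{+\infty\}$, bounded below on $D$, is a {\em supersolution} if at each $x$ with $u(x)<\infty$ one of the following holds:
\[
x\in A\text{ and }u\ge Mu;\qquad x\in C\text{ and }u\ge Nu;\qquad
x\in\overline O\text{ and }\la u+H(x,Du)\ge0 .
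\]
A {\em solution} is a function which is both.
\end{definition}

The sub- and supersolutions of \cite{BDR} satisfy this definition; see Lemma 4.2 there for the points of $\partial A$. By (C1), the function $0$ is a subsolution.

If $u$ is u.s.c., then $Mu$ and $Nu$ are u.s.c., being infima of u.s.c.\ functions. If $u$ is l.s.c., then so is $Mu$, because $\mathcal V$ is compact. Finally, $Nu$ is l.s.c.\ whenever $u\ge-b$ on $D$. Indeed (C2) gives $\liminf_{y\to x}Nu(y)\ge\min\{Nu(x),n-b\}$ for every $n$.

For a continuous function $\psi:\Om\to[0,\infty)$ we introduce two auxiliary value functions,
\[
S_\psi(x)=\inf_{\pi\text{ from }x}\{J(\pi)+e^{-\la t_\pi}\psi(x_\pi)\},\qquad
Y_\psi(x)=\inf_{\gamma\text{ from }x}\ \sup_{\pi\prec\gamma}\{J(\pi)-e^{-\la t_\pi}\psi(x_\pi)\}.
\]
The empty path shows that $0\le S_\psi\le\psi$ and $Y_\psi\ge-\psi$. Note that $Y_0=V$. By concatenation, each of $z=S_\psi$, $V$, $V^o$ satisfies
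\begin{equation}\label{dpp}
z(x)\le J(\pi)+e^{-\la t_\pi}z(x_\pi)\quad\text{for all paths $\pi$ from $x$ with ordinary controls.}
\end{equation}
We write $z^*$ and $z_*$ for the u.s.c.\ and l.s.c.\ envelopes of $z$. The next result is standard dynamic programming and does not use (G1) or (G2).

\begin{theorem}[Quasivariational inequality]\label{env}
Under the standing assumptions:

{\rm(i)} if $z$ is locally bounded and satisfies \eqref{dpp}, then $z^*$ is a subsolution;

{\rm(ii)} if $\psi$ is bounded on $D$, then $(Y_\psi)_*$ is a supersolution. In particular, so is $V_*$.
\end{theorem}

\begin{proof}
(i) Paths consisting of one jump give $z\le Mz^*$ on $A$ and $z\le Nz^*$ on $C$. The right sides are u.s.c., so $z^*\le Mz^*$ on $A\setminus\overline O$ and $z^*\le Nz^*$ on $\Int C$.

Now let $x\in O$, or let $x\in\partial O$ with $z^*(x)>Mz^*(x)$. Let $\varphi$ touch $z^*$ from above at $x$. If the required inequality fails, there are $a\in U$ and $\delta>0$ such that $\la\varphi-f(\cdot,a)\cdot D\varphi-K(\cdot,a)\ge\delta$ near $x$. Choose $x_n\to x$ with $z(x_n)\to z^*(x)$. Let $X_n$ be the arc from $x_n$ with control $a$, and $t_n\in[0,\infty]$ the first time at which it meets $A$. If $t_n\to0$ along a subsequence, then $x\in A$ and $z(x_n)\le o(1)+e^{-\la t_n}Mz^*(X_n(t_n))$. This gives $z^*(x)\le Mz^*(x)$, which is excluded. Hence, for a small fixed $h>0$ and all large $n$,
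\[
z(x_n)\le\int_0^he^{-\la s}K(X_n,a)\,ds+e^{-\la h}\varphi(X_n(h))\le\varphi(x_n)-\delta he^{-\la h}.
\]
Letting $n\to\infty$ gives a contradiction.

(ii) Put $z=(Y_\psi)_*\ge-\psi$ and let $z(x)<\infty$. Choose $x_n\to x$ and trajectories $\gamma_n$ from $x_n$ for which the suprema in the definition of $Y_\psi$ tend to $z(x)$. The part of $\gamma_n$ which follows an initial path is again a trajectory, so
\begin{equation}\label{dpp2}
J(\pi)+e^{-\la t_\pi}z(x_\pi)\le z(x)+o(1)\quad\text{uniformly in }\pi\prec\gamma_n .
\end{equation}
Let $t_n\in[0,\infty]$ be the first jump time of $\gamma_n$. Suppose that $t_n\to0$ along a subsequence. The points from which these jumps start then tend to $x$. Apply \eqref{dpp2} just after the jump. Since $Mz$ and $Nz$ are l.s.c., either $x\in A$ and $z(x)\ge Mz(x)$, or $x\in C$ and $z(x)\ge Nz(x)$.

Otherwise $\liminf t_n>0$ and $x\in\overline O$. Let $\varphi$ touch $z$ from below at $x$. If $\la\varphi+H(\cdot,D\varphi)\le-\delta<0$ near $x$, then \eqref{dpp2} with a small fixed $t_\pi=h$ gives $\varphi(x_n)+\delta he^{-\la h}\le z(x)+o(1)$, which is impossible.
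\end{proof}

We now describe the time dependent problem. Let $I$ be an open interval with right end $T\le\infty$. We let $f$, $K$, $C_a$ and $C_c$ depend also on $t\in I$. They are jointly continuous, the costs are nonnegative, and $f$ is locally Lipschitz in $x$, locally uniformly in $(t,a)$. Assumption (C2) is not needed here. Conditions (G1) and (G2) are required at every initial time. Paths may start at any time in $I$, their costs are not discounted, and $\zeta=T$ replaces $\zeta=\infty$ in the definition of a trajectory.

We call (QVI-T) the problem on $I\times\Om$ obtained from (QVI) by replacing $\la u+H(x,Du)$ with $-u_t+H(t,x,Du)$, the operators $M$ and $N$ acting at fixed $t$. Sub- and supersolutions are defined by the same pointwise alternatives as in Definition \ref{def}.

The stationary problem is a special case. Take $I=\R$ and multiply the three costs by $e^{-\la t}$. If $u$ is a sub- or supersolution of (QVI), then $e^{-\la t}u(x)$ is one of (QVI-T), since every test function satisfies $\varphi_t=-\la e^{-\la t}u$ at the contact point. For a supersolution, $N(e^{-\la t}u)=e^{-\la t}Nu$ is l.s.c.

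\section{Optimality principles and semicontinuity of the value function}

\begin{theorem}\label{opt}
Consider {\rm(QVI-T)} and assume {\rm(G1)} and {\rm(G2)}.

{\rm(i)} If $u_1$ is a subsolution, then every path $\pi$ from $(t_0,x_0)$ satisfies
\begin{equation}\label{sub}
u_1(t_0,x_0)\le J(\pi)+u_1(t_\pi,x_\pi).
\end{equation}

{\rm(ii)} Let $u_2$ be a supersolution such that $Nu_2$ is l.s.c. If $u_2(t_0,x_0)<\infty$ and $\ep>0$, there is a trajectory $\gamma$ from $(t_0,x_0)$ such that
\begin{equation}\label{super}
J(\pi)+u_2(t_\pi,x_\pi)\le u_2(t_0,x_0)+\ep\quad\text{for all }\pi\prec\gamma .
\end{equation}
\end{theorem}

For (QVI) we use these inequalities with $t_0=0$ and with $e^{-\la t_\pi}u_j(x_\pi)$ in place of $u_j(t_\pi,x_\pi)$.

The proof reduces the problem, by truncation, to the following lemma without jumps. Results of this type are classical \cite{CLSW,LS,So}. Since $K$ is merely continuous, and $f$ is merely continuous in $t$, we give a proof at the end of the section.

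\begin{lemma}\label{loc}
Let $Q\subset I\times\X$ be open, let $(t_0,x_0)\in Q$ and let $z:Q\to\R$. Here $K$ may have any sign.

{\rm(a)} Let $z$ be l.s.c.\ with $-z_t+H(t,x,Dz)\ge0$ in $Q$. Let $t_1>t_0$ be such that all arcs from $(t_0,x_0)$ exist up to $t_1$, with graphs in one compact subset of $Q$. Then one of them satisfies
\begin{equation}\label{cal}
\int_{t_0}^sK(r,X(r),\alpha(r))\,dr+z(s,X(s))\le z(t_0,x_0)
\end{equation}
for all $s\in[t_0,t_1]$.

{\rm(b)} Let $z$ be u.s.c.\ with $-z_t+H(t,x,Dz)\le0$ in $Q$. Then every arc from $(t_0,x_0)$ with graph in $Q$ satisfies the reverse of \eqref{cal}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{opt}]
Steps 1 and 2 prove (i). Step 3 shows that a supersolution always permits either a jump or a short arc, and Step 4 assembles these pieces.

\lab{Step 1} {\em $u_1\le Mu_1$ on $I\times A$.} Only a point $(\bar t,\bar x)$ with $\bar x\in\partial O$ needs attention. Suppose that $Mu_1(\bar t,\bar x)<m<u_1(\bar t,\bar x)$. Choose a neighbourhood $Q$ of this point such that $Mu_1<m$ on $Q\cap(I\times A)$. On $Q$, set $z=\max\{u_1,m\}$ for $x\in\Om$ and $z=m$ for $x\notin\Om$. This function is u.s.c.

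At a point where $z>m$, the first alternative for $u_1$ in Definition \ref{def} fails. So $x\in\overline O$, and $u_1$ satisfies the differential inequality there. A test function touching $z$ from above also touches $u_1$ from above, so $z$ satisfies it too. At a point where $z=m$, such a test function has a local minimum. Its derivatives vanish, and $H(t,x,0)\le0$. Thus Lemma \ref{loc}(b) applies to $z$ in $Q$.

Take any arc from $(\bar t,\bar x)$. By (G1) there are times $s_n\downarrow\bar t$ with $X(s_n)\notin\overline O$, and then $z(s_n,X(s_n))=m$. The lemma gives $u_1(\bar t,\bar x)\le m$, a contradiction.

\lab{Step 2} Lemma \ref{loc}(b) in $I\times O$ gives \eqref{sub} for an arc in $O$. By upper semicontinuity, \eqref{sub} remains true when the final point lies on $\partial O$.

If $\bar x\in\partial C$, then (G2) provides short arcs from $(\bar t,\bar x)$ to points $(s_n,y_n)\to(\bar t,\bar x)$ with $y_n\in\Int C$. For large $n$ they lie in $O$, so $u_1(\bar t,\bar x)\le o(1)+Nu_1(s_n,y_n)$. Since $Nu_1$ is u.s.c., we get $u_1\le Nu_1$ on all of $I\times C$. With Step 1, this proves \eqref{sub} for every jump. Adding the inequalities along a path proves (i).

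\lab{Step 3} Let
\[
\Gamma=\{(t,x):x\in A,\ u_2\ge Mu_2\}\cup\{(t,x):x\in C,\ u_2\ge Nu_2\}.
\]
Call an arc from $(\bar t,\bar x)$ {\em good} if it lies in $\overline O$ and
\[
\int_{\bar t}^sK(r,X,\alpha)\,dr+u_2(s,X(s))\le u_2(\bar t,\bar x)
\]
for all $s$ in its interval. We claim that a good arc exists if $(\bar t,\bar x)\notin\Gamma$ and $u_2(\bar t,\bar x)<\infty$.

The sets $A$ and $C$ are closed, and $Mu_2$ and $Nu_2$ are l.s.c. Hence there are $m>u_2(\bar t,\bar x)$ and a relatively compact neighbourhood $Q$ of $(\bar t,\bar x)$ in which $Mu_2>m$ and $Nu_2>m$ wherever they are defined. Choose an affine function $\ell(t)$ with $u_2(\bar t,\bar x)<\ell(\bar t)<m$ and $-\ell'\ge\sup_{Q\times U}K$. After shrinking $Q$, we have $u_2(\bar t,\bar x)<\ell<m$ on $Q$. Set $z=\min\{u_2,\ell\}$ for $x\in\Om$ and $z=\ell$ for $x\notin\Om$. This function is finite and l.s.c.

A point where $z<\ell$ is not in $\Gamma$. So $x\in\overline O$, and $u_2$, hence also $z$, satisfies the supersolution inequality there. At a point where $z=\ell$, a test function touching $z$ from below has the same derivatives as $\ell$, and $-\ell'+H(t,x,0)\ge0$. Lemma \ref{loc}(a) therefore gives a short arc from $(\bar t,\bar x)$ satisfying \eqref{cal}. Since $K\ge0$, along this arc
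\[
z(s,X(s))\le u_2(\bar t,\bar x)<\ell(s).
\]
Thus $X(s)\in\overline O$ and $z=u_2$ along the arc, which is therefore good.

\lab{Step 4} Let $(\bar t,\bar x)$ be as in Step 3. Order the good arcs from this point, defined on half-open intervals, by extension. The union of a chain is a good arc, so there is a maximal one, defined on some $[\bar t,t_1)$. By (G1) it lies in $O$.

If $t_1=T$, or if $|X(s)|\to\infty$ as $s\to t_1$, it is the last arc of a trajectory. Otherwise $X$ has a limit $x_1$ at $t_1$, because $f$ is locally bounded. By lower semicontinuity the arc is good on $[\bar t,t_1]$. Moreover $(t_1,x_1)\in\Gamma$, since otherwise Step 3 would extend it.

Now start from $(t_0,x_0)$. At a point outside $\Gamma$, follow a maximal good arc. At a point of $\Gamma$, jump, choosing the $n$th jump so that its cost plus the value of $u_2$ after it exceeds the value before it by at most $2^{-n}\ep$. This produces a trajectory, and adding the inequalities gives \eqref{super}.
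\end{proof}

\begin{corollary}\label{min}
Under the standing assumptions, {\rm(G1)} and {\rm(G2)}, the value function $V$ is l.s.c.\ and is the smallest nonnegative supersolution of {\rm(QVI)}.
\end{corollary}

\begin{proof}
If $u_2\ge0$ is a supersolution, \eqref{super} gives $V\le u_2$. By Theorem \ref{env} we may take $u_2=V_*$, so $V=V_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{loc}]
(a) Let $Q'\subset Q$ be a compact neighbourhood of the compact set containing the graphs, and let $X^\alpha$ be the arc with control $\alpha$. Fix $\delta>0$. For $\ep,\eta>0$, minimize
\[
\int_{t_0}^sK(r,X^\alpha,\alpha)\,dr+z(t,y)-\delta(s-t_0)+P,
\qquad P=\frac{|X^\alpha(s)-y|^2}{2\ep}+\frac{(s-t)^2}{2\eta},
\]
over relaxed controls $\alpha$, times $s\in[t_0,t_1]$ and points $(t,y)\in Q'$ in the component of $x_0$. The minimum $\mu(\ep,\eta)$ is attained and is at most $z(t_0,x_0)$. It does not decrease when $\ep$ or $\eta$ decreases, so it has a finite limit as $(\ep,\eta)\to(0,0)$. At a minimizer,
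\[
P/2\le\mu(\ep,\eta)-\mu(2\ep,2\eta)\to0 .
\]
In particular $(t,y)$ is eventually interior to $Q'$. Choose $\eta=\eta(\ep)\le\ep$ so small that $|f(s,y,a)-f(t,y,a)|\le\sqrt\ep$ whenever $|s-t|\le\sqrt\eta$, for $s\in[t_0,t_1]$, $(t,y)\in Q'$ and $a\in U$.

Put $\xi=X^\alpha(s)$, $p=(\xi-y)/\ep$ and $q=(s-t)/\eta$. The viscosity inequality at $(t,y)$ gives $a\in U$ with
\[
-q-f(t,y,a)\cdot p-K(t,y,a)\ge0 .
\]
Suppose that $s<t_1$. Replace $\alpha$ by $a$ after time $s$ and take the right derivative in $s$ of the minimized expression. This gives
\[
K(s,\xi,a)-\delta+f(s,\xi,a)\cdot p+q\ge0 .
\]
Add the two inequalities. If $L$ is a local Lipschitz constant of $f$, then for small $\ep$
\[
\delta\le|K(s,\xi,a)-K(t,y,a)|+L\,|\xi-y|^2/\ep+\sqrt\ep\,|p| .
\]
The right side tends to $0$, because $P\to0$. Hence $s=t_1$ for small $\ep$. Let $\ep\to0$ and then $\delta\to0$. Compactness of the controls and lower semicontinuity of $z$ give an arc satisfying \eqref{cal} at $s=t_1$.

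Apply this result successively on $2^n$ equal subintervals of $[t_0,t_1]$, and take a limit of the resulting controls as $n\to\infty$. By lower semicontinuity, the limit arc satisfies \eqref{cal} at all the subdivision points, and then for all $s$.

(b) For fixed $a\in U$, the function $-z$ satisfies the hypothesis of (a) with control set $\{a\}$ and running cost $-K$. This proves (b) for constant controls, and hence for piecewise constant ones. Density and the upper semicontinuity of $z$ give the general case.
\end{proof}

\section{Uniqueness: the infinite horizon problem}

Let $W_1,W_2:\Om\to[1,\infty)$ be continuous, with $W_2$ bounded on $D$. We say that {\em comparison holds for $(W_1,W_2)$} if $u_1\le u_2$ in $\Om$ whenever $u_1$ is a subsolution, $u_2$ is a supersolution, and
\[
u_1\le cW_1,\qquad u_2\ge-cW_2\qquad\text{for some }c>0.
\]

\begin{theorem}\label{main}
Under the standing assumptions, {\rm(G1)} and {\rm(G2)}, comparison holds for $(W_1,W_2)$ if and only if both of the following conditions are satisfied.

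{\rm(T1)} For every $x$ with $V(x)<\infty$ and every $\ep>0$, there is a path $\pi$ from $x$ such that
\[
J(\pi)\le V(x)+\ep\quad\text{and}\quad e^{-\la t_\pi}W_1(x_\pi)\le\ep .
\]

{\rm(T2)} Every trajectory $\gamma$ satisfies
\[
\inf_{\pi\prec\gamma}\frac{e^{-\la t_\pi}W_2(x_\pi)}{1+J(\pi)}=0 .
\]
If these conditions hold and $V/W_1$ is bounded, then $V$ is continuous and is the only solution $u$ with $-cW_2\le u\le cW_1$ for some $c$. If $V^o/W_1$ is bounded as well, then $V^o=V$.
\end{theorem}

\begin{proof}
Steps 1 and 2 prove sufficiency, Steps 3 and 4 prove necessity, and Step 5 identifies the solution.

\lab{Step 1} Assume (T2) and let $u_2\ge-cW_2$ be a supersolution. Suppose that $u_2(x)=-2\ep<0$ at some point. The trajectory in \eqref{super} then satisfies
\[
J(\pi)+\ep\le-e^{-\la t_\pi}u_2(x_\pi)\le c\,e^{-\la t_\pi}W_2(x_\pi)\quad\text{for all }\pi\prec\gamma .
\]
So the infimum in (T2) is at least $\min\{1,\ep\}/c$, a contradiction. Hence $u_2\ge0$, and Corollary \ref{min} gives $u_2\ge V$.

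\lab{Step 2} Assume (T1) and let $u_1\le cW_1$ be a subsolution. If $V(x)<\infty$, then \eqref{sub} along the path given by (T1) yields $u_1(x)\le V(x)+\ep+c\ep$. Hence $u_1\le V$. With Step 1, this proves comparison.

\lab{Step 3} Assume that comparison holds. By Theorem \ref{env}, $(S_{nW_1})^*\le nW_1$ is a subsolution for each $n$. Since $V$ is a nonnegative supersolution, $S_{nW_1}\le V$. If $V(x)<\infty$, there is therefore a path from $x$ with
\[
J(\pi)+n\,e^{-\la t_\pi}W_1(x_\pi)\le V(x)+\ep .
\]
Taking $n\ge(V(x)+\ep)/\ep$ gives (T1).

\lab{Step 4} Suppose that the infimum in (T2) equals $\eta>0$ for some trajectory from $x$. With $\psi=W_2/\eta$ we have $Y_\psi(x)\le-1$. By Theorem \ref{env}, $(Y_\psi)_*\ge-W_2/\eta$ is a supersolution. It is negative at $x$, while $0$ is a subsolution. So comparison fails.

\lab{Step 5} If $V\le cW_1$, then $V^*$ is a subsolution and Step 2 gives $V^*\le V$. Thus $V$ is a continuous solution, and it is unique by comparison. In the same way, $V^o\le cW_1$ implies $V\le V^o\le(V^o)^*\le V$.
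\end{proof}

We now make the criterion explicit. For $W_2=1$, condition (T2) reads as follows.

\lab{(Z)} Every trajectory of finite cost has infinite lifetime.

\medskip
On a trajectory of infinite lifetime, we write $X(t)$ for the state after all the jumps made at time $t$. If (Z) holds, then (T1) follows from
\begin{equation}\label{tail}
\inf_{t\ge0}e^{-\la t}W_1(X(t))=0\quad\text{for every trajectory of finite cost,}
\end{equation}
by applying this to an $\ep$-optimal trajectory. The next result involves no growth assumption on $f$, $g$, $D$ or the costs.

\begin{corollary}\label{klogk}
Under the assumptions of Theorem \ref{main}, let $\underline K(x)=\min_aK(x,a)$ and $W=(1+\underline K)\log(e+\underline K)$. The following are equivalent: {\rm(Z)} holds; comparison holds for $(1,1)$; comparison holds for $(W,1)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it is enough to deduce \eqref{tail} for $W$ from (Z). Along a trajectory of finite cost, $e^{-\la t}(1+\underline K(X(t)))$ is integrable on $[0,\infty)$. So there are $t_n\to\infty$ with $t_ne^{-\la t_n}(1+\underline K(X(t_n)))\to0$. Then $\log(e+\underline K(X(t_n)))=O(t_n)$, and $e^{-\la t_n}W(X(t_n))\to0$.
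\end{proof}

Condition (Z) can often be read off from the data. Part (ii) below is an analogue of the no free loop condition of optimal switching; see \cite{Pe} for a related sufficient condition in impulse games.

\begin{proposition}\label{zeno}
Suppose that every arc in $O$ is bounded on bounded time intervals.

{\rm(i)} Condition {\rm(Z)} holds if all jumps cost at least some $C'>0$. If $f$ is bounded on $\{d(x,D)<\beta\}$ for some $\beta>0$, it is enough to require this of the jumps starting in that set.

{\rm(ii)} If $D$ is compact, then {\rm(Z)} holds if and only if there is no infinite chain $y_0\to y_1\to\cdots$ of jumps of zero cost.
\end{proposition}

\begin{proof}
A trajectory violating (Z) has infinitely many jumps $x_n\to x_n'$. Their costs tend to $0$, because their sum is at most $e^{\la\zeta}J(\gamma)$. The times between consecutive jumps also tend to $0$. If $f$ is bounded on $\{d(x,D)<\beta\}$, it follows that $|x_{n+1}-x_n'|\to0$. This proves (i).

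Let $D$ be compact, so that $f$ is bounded near $D$. A diagonal argument gives $n_l\to\infty$ such that, for each $j\ge0$, the points $x'_{n_l+j}$ converge to some $y_j\in D$, the type of jump number $n_l+j+1$ is eventually constant, and its discrete control converges if that type is autonomous. Then $x_{n_l+j+1}\to y_j$. By closedness of $A$ and $C$ and continuity of the data, $y_j\to y_{j+1}$ is a jump of zero cost. Conversely, such a chain is a trajectory with zero cost and zero lifetime.
\end{proof}

For example, if $D$ is compact and disjoint from $A\cup C$, all the jump costs may vanish.

We turn to the optimal growth classes. Let $R>0$, let $F:[R,\infty)\to(0,\infty)$ be locally Lipschitz, and let $k:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Consider the following bounds.

\lab{(B1)} $x\cdot f(x,a)\le|x|F(|x|)$ for $x\in O$, $|x|\ge R$ and $a\in U$.

\lab{(B2)} Every jump $x\to x'$ satisfies $|x'|\le\max\{|x|,R\}$.

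\lab{(B3)} $K(x,a)\ge k(|x|)$ for $x\in O$ and $a\in U$.

\medskip
Set $\tau(r)=\int_R^{\max\{r,R\}}ds/F(s)$. By (B1), the derivative of $\tau(|X|)$ along an arc in $O$ is at most $1$. By (B2), this quantity does not increase at jumps. Hence
\begin{equation}\label{speed}
\tau(|x_\pi|)\le\tau(|x|)+t_\pi\quad\text{for every path $\pi$ from $x$.}
\end{equation}

\begin{theorem}\label{growth}
Let $w:[0,\infty)\to[1,\infty)$ be continuous, nondecreasing and unbounded, and set
\[
\widehat w(r)=\inf_{\rho\ge r}w(\rho)\,e^{-\la(\tau(\rho)-\tau(r))},\qquad r\ge R .
\]
Comparison holds for $(w(|x|),1)$ for every system satisfying the standing assumptions, {\rm(G1)}, {\rm(G2)}, {\rm(Z)} and {\rm(B1)--(B3)} if and only if
\begin{equation}\label{test}
\liminf_{r\to\infty}w(r)e^{-\la\tau(r)}=0
\qquad\text{or}\qquad
\int_R^\infty\frac{dk(r)}{\widehat w(r)}=\infty .
\end{equation}
If \eqref{test} fails, one such system has two distinct nonnegative $C^1$ solutions bounded by a multiple of $w(|x|)$.
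\end{theorem}

\begin{proof}
Write $\widehat w=me^{\la\tau}$, where $m(r)=\inf_{\rho\ge r}w(\rho)e^{-\la\tau(\rho)}$. The functions $m$ and $\widehat w$ are continuous and nondecreasing. They vanish identically if the first alternative in \eqref{test} holds, and are positive otherwise.

\lab{Step 1} {\em Sufficiency.} We show that if \eqref{tail} fails, then so does \eqref{test}. Suppose that a trajectory $\gamma$ of finite cost satisfies $w(\varrho(t))\ge ce^{\la t}$ for all $t$, where $\varrho(t)=|X(t)|$ and $c>0$. Then $\varrho(t)\to\infty$, so $\varrho\ge R$ on some $[s_0,\infty)$.

Let $s\ge s_0$ and $\rho\ge\varrho(s)$, and put $t=s+\tau(\rho)-\tau(\varrho(s))$. By \eqref{speed}, $\varrho(t)\le\rho$, and so $w(\rho)\ge ce^{\la t}$. Taking the infimum over $\rho$, we obtain
\[
\widehat w(\varrho(s))\ge ce^{\la s}\qquad(s\ge s_0).
\]
In particular the first alternative fails. For $r\ge r_0:=\varrho(s_0)$, the inequality $ce^{\la s}>\widehat w(r)$ now implies $s>s_0$ and $\varrho(s)>r$. By (B3) and Fubini's theorem,
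\[
J(\gamma)\ge\int_0^\infty e^{-\la s}k(\varrho(s))\,ds
\ge\int_{r_0}^\infty\int_{\{s:\,\varrho(s)>r\}}e^{-\la s}\,ds\,dk(r)
\ge\frac c\la\int_{r_0}^\infty\frac{dk(r)}{\widehat w(r)} .
\]
So the second alternative fails too.

\lab{Step 2} {\em A system for which comparison will fail.} Suppose that \eqref{test} fails. Then $m>0$ and $\widehat w\to\infty$. Indeed, $\widehat w\ge m(R)e^{\la\tau}$, which settles the case $\tau(\infty)=\infty$, and $\widehat w\ge we^{-\la\tau(\infty)}$ otherwise.

Choose a smooth nondecreasing $\tilde m$ with $m/4\le\tilde m\le m$. To do so, let $r_j$ be the first point where $m=2^jm(R)$, let $\tilde m$ rise smoothly from $2^{j-1}m(R)$ to $2^jm(R)$ on $[r_j,r_{j+1}]$, and keep it constant after the last $r_j$ if there is one. On $[R,\infty)$ define
\[
\phi=\tilde m\,e^{\la\tau},\qquad
f_0=\frac{\la\phi}{\phi'}=\Bigl(\frac1F+\frac{\tilde m'}{\la\tilde m}\Bigr)^{-1}.
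\]
Then $\widehat w/4\le\phi\le w$, $0<f_0\le F$, and $f_0$ is locally Lipschitz. Extend $f_0$ by $f_0(R)$ to the left of $R$, and extend $\phi$ as a solution of $f_0\phi'=\la\phi$.

Take $\Om=\R$, $A=C=\emptyset$, $D=\{0\}$, $f=f_0$ and $K=k(|x|)$. Arcs move to the right and satisfy $\phi(X(t))=e^{\la t}\phi(X(0))$. Since $\phi\to\infty$ at $+\infty$, they do not blow up. So (Z) holds, and the other assumptions are clear.

\lab{Step 3} {\em Two solutions.} We have $\Lambda:=\int_R^\infty dk/\phi<\infty$, and hence $k(r)\le k(R)+\Lambda\phi(r)$ for $r\ge R$. Define
\[
u(x)=\frac{\phi(x)}\la\int_x^\infty k(|y|)\frac{\phi'(y)}{\phi(y)^2}\,dy .
\]
For $x\ge R$, Fubini's theorem gives $\la u(x)=k(x)+\phi(x)\int_x^\infty dk/\phi$. For $x<R$ we have $u(x)\le\la^{-1}k(\max\{|x|,R\})+u(R)$. Thus $u$ and $\phi$ are bounded by multiples of $w(|x|)$. Differentiation gives $\la u-f_0u'=K$. So $u$ and $u+\phi$ are the required solutions.
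\end{proof}

For instance, let $F(r)=Lr$ and $k(r)=r^p$ with $pL>\la$, and let $w(r)=r^p(\log r)^q$ for large $r$. Then $\widehat w=w$ for large $r$, and \eqref{test} holds exactly when $q\le1$. In particular, the power of the logarithm in Corollary \ref{klogk} cannot be increased.

The first alternative in \eqref{test} has a quantitative form, of Phragm\'en--Lindel\"of type, which restricts only the difference of the two functions.

\begin{theorem}\label{PL}
Assume the standing assumptions, {\rm(G1)}, {\rm(G2)}, {\rm(Z)}, {\rm(B1)} and {\rm(B2)}. Let $u_1$ be a subsolution, and let $u_2$ be a supersolution which is bounded below on bounded sets. Then
\[
r\longmapsto e^{-\la\tau(r)}\sup_{|x|\le r}(u_1-u_2)^+\in[0,\infty]
\]
is nondecreasing on $[R,\infty)$. In particular, $u_1\le u_2$ if its lower limit at infinity is $0$.
\end{theorem}

\begin{proof}
Let $R\le\rho<r$, $|x|\le\rho$ and $u_2(x)<\infty$. Put $t=\tau(r)-\tau(\rho)$ and take $\gamma$ from $x$ as in \eqref{super}. By \eqref{speed}, $|x_\pi|\le r$ whenever $\pi\prec\gamma$ and $t_\pi\le t$. If $\zeta(\gamma)\le t$, then \eqref{super} shows that $J(\gamma)<\infty$, contrary to (Z). So some $\pi\prec\gamma$ has $t_\pi=t$. Combining \eqref{sub} and \eqref{super} on this path gives
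\[
(u_1-u_2)(x)\le\ep+e^{-\la t}\sup_{|y|\le r}(u_1-u_2)^+ .
\]
Let $\ep\to0$ and take the supremum over $x$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Theorem 4.1]{BDR} imply those of Theorem \ref{PL} with constant $F$; for (Z), use Proposition \ref{zeno}(i). Comparison therefore follows from \eqref{crit}. The functions compared in \cite{BDR} are $O(e^{\eta|x|})$ with $\eta<\la/F$, uniformly over the components (see Step 1 of the proof there), so they satisfy \eqref{crit}. The solutions $0$ and $e^{\la x/F}$ of $\la u-Fu'=0$ show that a finite lower limit in \eqref{crit} is not enough.

In the same setting, suppose that the costs grow with degree $p$. A trajectory without controlled jumps satisfies $|X(t)|\le\max\{|x|,R\}+Ft$, and the times between its jumps have a positive lower bound. So $V^o\le c(1+|x|)^p$ for every $\la>0$. By Theorems \ref{main} and \ref{growth}, $V^o$ is continuous and solves (QVI). Thus the restriction $\la>pL$ in \cite[Theorem 2.1]{BDR}, where $L$ is the Lipschitz constant of $f$, can also be dropped.
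\end{remark}

Finally we show that (G1) and (G2) cannot be weakened.

\begin{theorem}\label{geom}
Fix $\la$, $\Om$, $A$, $C$ and $f$ as in {\rm(A1)} and {\rm(A2)}, and suppose that every arc in $O$ is bounded on bounded time intervals. The following are equivalent.

{\rm(a)} Conditions {\rm(G1)} and {\rm(G2)} hold.

{\rm(b)} For all $D$, $g$ and bounded costs satisfying the standing assumptions, with $C_a,C_c\ge1$, every bounded subsolution lies below every bounded supersolution.
\end{theorem}

\begin{proof}
Proposition \ref{zeno}(i) and Corollary \ref{klogk} show that (a) implies (b).

Assume (b). We shall take $D=\{y_0\}$ with $y_0\in O$, $C_a=C_c=1$ and $K$ bounded. Then $Mu$ and $Nu$ both equal $1+u(y_0)$. The time needed to reach $A$ from $y_0$ has a positive lower bound, so $V$ is bounded. By Theorem \ref{env} and (b), $V^*\le V_*$, so $V$ is a continuous solution. By its definition, $V=1+V(y_0)$ on $A$ and $V\le1+V(y_0)$ on $C$.

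\lab{Step 1} Suppose that (G1) fails, and let $X:[0,\delta]\to\overline O$ be an arc from $x_0\in\partial O$. Take any $y_0\in O$ and $K=0$. Then $V\le m:=1+V(y_0)$ everywhere, and $V(x_0)=m$. Define, with $\inf\emptyset=+\infty$,
\[
\psi(y)=\inf\{me^{-\la(\delta-s)}:\ s\in[0,\delta],\ X(s)=y\},\qquad u_2=\min\{V,\psi\}.
\]
The function $u_2$ is bounded and l.s.c. Where $u_2=V$, it inherits the supersolution property of $V$. At a point $y$ where $u_2<V$, we have $y=X(s)\in\overline O$ and $u_2(y)=me^{-\la(\delta-s)}$ for some $s<\delta$. Hence $e^{-\la h}u_2(X(s+h))\le u_2(y)$ for small $h>0$. As in the proof of Theorem \ref{env}(ii), this gives $\la u_2+H(y,Du_2)\ge0$. So $u_2$ is a supersolution. But $u_2(x_0)\le me^{-\la\delta}<V(x_0)$, contrary to (b).

\lab{Step 2} Suppose that (G2) fails at $x_0\in\partial C$. Choose $\delta>0$ so that, up to time $\delta$, all arcs from $x_0$ stay in a compact subset of $O$ and avoid $\Int C$. Let $\theta(y)$ be the smaller of $\delta$ and the least time needed to reach $y$ from $x_0$ without jumps. By compactness of the controls, $\theta$ is l.s.c. Also $\theta(x_0)=0$, $\theta=\delta$ on $A\cup\Int C$, and $\theta(X(h))\le\theta(X(0))+h$ along every arc.

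Choose $y_0\in O\setminus\{x_0\}$ and $\phi_0\in C_c^\infty(O)$ with $|\phi_0|\le1$, $\phi_0(x_0)=1$ and $\phi_0(y_0)=-1$. Set
\[
\phi=m+\phi_0,\qquad K(x,a)=\la\phi(x)-f(x,a)\cdot D\phi(x),
\]
where the constant $m$ is so large that $K\ge0$. Then $\la\phi+H(x,D\phi)=0$, and $\phi=m=M\phi$ on $A$. So $\phi$ is a supersolution, and (b) gives $b:=m-V(y_0)\ge1$.

The function $\psi=\phi-be^{-\la(\delta-\theta)}$ is bounded and u.s.c. Along every arc,
\[
\psi(X(0))\le\int_0^he^{-\la s}K(X,\alpha)\,ds+e^{-\la h}\psi(X(h)),
\]
so $\la\psi+H(x,D\psi)\le0$ in $O$. The same is then true of $u_1=\max\{V,\psi\}$. On $A\cup\Int C$ we have $\psi=\phi-b\le1+V(y_0)$, and so $u_1\le1+u_1(y_0)$. Thus $u_1$ is a bounded subsolution. But
\[
u_1(x_0)\ge m+1-be^{-\la\delta}>m+1-b=1+V(y_0)\ge V(x_0),
\]
contrary to (b).
\end{proof}

\section{Uniqueness: the finite horizon problem}

Let $I=(0,T)$ with $T<\infty$. Condition (Z) is replaced by the following.

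\lab{(Z)$'$} Every trajectory of finite cost is bounded and has lifetime $T$.

\begin{theorem}\label{fin}
Consider {\rm(QVI-T)} and assume {\rm(G1)}, {\rm(G2)} and {\rm(Z)$'$}. Let $u_1$ be a subsolution. Let $u_2$ be a supersolution which is bounded below and for which $Nu_2$ is l.s.c. If
\[
\limsup_{t\to T}\ \sup_{|x|\le r}\,(u_1-u_2)(t,x)\le0\quad\text{for every }r>0,
\]
then $u_1\le u_2$ in $(0,T)\times\Om$.
\end{theorem}

\begin{proof}
Let $u_2(t_0,x_0)<\infty$ and take $\gamma$ as in \eqref{super}. Its cost is finite, because $u_2$ is bounded below. By (Z)$'$, there are paths $\pi\prec\gamma$ with $t_\pi\to T$ and $|x_\pi|$ bounded. By \eqref{sub} and \eqref{super},
\[
(u_1-u_2)(t_0,x_0)\le\ep+(u_1-u_2)(t_\pi,x_\pi).
\]
Let $t_\pi\to T$ and then $\ep\to0$.
\end{proof}

Condition (Z)$'$ holds if the jump costs have a positive lower bound and (B1) holds for all $t$ with $\int_R^\infty dr/F(r)=\infty$. Indeed, a trajectory of finite cost then has finitely many jumps, and each of its arcs is bounded. Compared with \cite[Theorem 5.1]{BDR}, linear growth of $f$ is thus replaced by a one-sided Osgood condition, and $D$ may be unbounded. No smoothness, transversality or uniform separation of the jump sets is needed.

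\begin{remark}
The lower semicontinuity of $Nu_2$ is automatic when $D$ is compact. It is also used in the proof of \cite[Theorem 5.1]{BDR}. With infinitely many components it has to be assumed, as the following example shows.

Let $T=2$ and let $\Om$ consist of copies of $\R$ indexed by $i\ge0$. Let $A=\emptyset$, let $C$ be the copy $i=0$, and let $D$ consist of the origins of the other copies. Take $f=1$, $K=0$ and $C_c=1$. On the copy $i\ge1$ put
\[
u_1=u_2=h_i(x+2-t),\qquad h_i(y)=\min\{2,(2-i(y-1))^+\}.
\]
Then $Nu_1=Nu_2$ equals $1$ for $t<1$ and $3$ for $t\ge1$. On $C$ put $u_1=Nu_1$, and put $u_2=2-\sqrt{1-t}$ for $t\le1$ and $u_2=3$ for $t>1$. The function $u_1$ is a subsolution. The function $u_2$ is a supersolution, since on $C$ we have $u_2\ge Nu_2$ for $t\ne1$, and no test function touches $u_2$ from below at $t=1$. The two functions agree for $t>1$, yet $u_1=3>2=u_2$ on $\{1\}\times C$.
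\end{remark}

\end{document}
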